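\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\sU}{\mathscr U}
\newcommand{\sC}{\mathscr C}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{subs}[thm]{}

\begin{document}

\title{Contact loci and tangent cones in equisingular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent cone of a hypersurface singularity can change topologically in an equisingular family. We show that its complement and its Milnor fiber keep their homotopy type whenever the family has a simultaneous log resolution. For such families this proves a conjecture of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen. The statement concerns the lowest contact locus. We show that it fails for higher contact loci, and that it holds in every order for the complements of the jet schemes.
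\end{abstract}

\maketitle

\section{Introduction}

We study how the contact loci of arcs with a hypersurface vary in a family. The lowest one is governed by the tangent cone, so we begin there.

\begin{subs}{\bf The tangent cone problem.}
Let $f:(\bC^n,0)\to(\bC,0)$ be a holomorphic germ with lowest-degree homogeneous part $h$. Zariski \cite{Z} asked whether the embedded topological type of $f$ determines the degree of $h$, and the topology of the projectivized tangent cone $C=\{h=0\}\subset\bP^{n-1}$.

Fern\'andez de Bobadilla \cite{FdB} showed that the homotopy type of $C$ can change in a topologically trivial family. Budur, Fern\'andez de Bobadilla, L\^e and Nguyen \cite[\S 1]{BFLN} conjectured that the correct invariant is the homotopy type of the {\it tangent Milnor fiber} $\{h=1\}$.

A recent preprint \cite{O} gives a negative answer to Zariski's question on the degree for arbitrary pairs of germs. In families with constant Milnor number the answer is positive, by Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. Families are therefore a natural setting for the conjecture. Our first main result proves it for families with a simultaneous log resolution. These include all $\mu$-constant deformations of quasihomogeneous isolated singularities.
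\end{subs}

\begin{subs}{\bf The problem for contact loci.}
For unibranch plane curves, the irreducible components of the contact loci are disjoint and can be read from the resolution graph \cite{BBLFP}. One may ask how much of this rigidity survives in higher dimension.

Our second main result is that the sets of arcs with contact order {\it at most} $m$ keep their homotopy type. The sets with contact order {\it exactly} $m$ need not. Already for cones over smooth plane quartics, whether two irreducible components meet depends on moduli.

These results fall short of a full answer in two respects. They do not cover $\mu$-constant families without a simultaneous log resolution. For the irreducible components, that is, for the embedded Nash problem itself, we prove only semicontinuity.
\end{subs}

\begin{subs}{\bf Previous work.}
The decomposition of contact loci by orders along the divisors of a resolution is due to Denef--Loeser \cite{DL} and Ein--Lazarsfeld--Musta\c t\u a \cite{ELM}. We take from \cite{BFLN} the idea of ordering the pieces by a relatively ample divisor. For a single hypersurface, their smoothness is also proved there. That lifting through a point blow-up is a morphism on arcs of fixed multiplicity is used in \cite[\S 7]{BBLFP}; we use the same idea for an arbitrary ideal.

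The Floer-theoretic methods of \cite{Mc, BFLN, FP} give access to the homology groups of the tangent Milnor fiber. The argument below also controls the fundamental group and the full homotopy type. Contact loci of homogeneous isolated singularities are studied in \cite{LH}. See \cite{S} for other recent work on tangent Milnor fibers.
\end{subs}

\begin{subs}{\bf The results in detail.}
Let $X\subset\bC^n$ be a ball and $S\subset\bC$ a disc, both centered at $0$. We shrink them when needed. Let $f$ be holomorphic on $X\times S$ and put $f_s=f(\cdot,s)$. We assume that $f_s(0)=0$ and $f_s\not\equiv0$ for every $s$. The $f_s$ need not be reduced, nor have isolated singularities. Let $D$ be the zero set of $f$.
\end{subs}

\begin{defn}\label{defRes}
A {\it simultaneous log resolution} of $f$ is a projective bimeromorphic morphism $\pi:Y\to X\times S$ from a complex manifold such that:
\begin{enumerate}
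\item[(a)] $\pi$ is an isomorphism over the complement of $D$, and $\pi^{-1}(D)=\bigcup_{i\in\Lambda}E_i$ is a simple normal crossings divisor;
\item[(b)] $Y$ and all the intersections $E_I=\bigcap_{i\in I}E_i$ are smooth over $S$;
\item[(c)] $\pi^{-1}(0\times S)=\bigcup_{i\in\Lambda_0}E_i$ as sets, for some $\Lambda_0\subset\Lambda$.
\end{enumerate}
\end{defn}

We do not ask that $\pi$ factor through the blow-up of $0\times S$. This is what allows the tangent cones to change, see \ref{subsEx}.

\begin{defn}
A space $M$ over $S$ is {\it homotopically constant} if the inclusion $M_s\hookrightarrow M$ of each fiber is a homotopy equivalence.
\end{defn}

Identify the space of $l$-jets of arcs centered at $0$ with the space $J^l\simeq\bC^{nl}$ of polynomials $\gamma(t)=\gamma_1t+\dots+\gamma_lt^l$, where $\gamma_k\in\bC^n$. For $l\ge m$ set
\[
\sU_m=\{(\gamma,s)\in J^l\times S\mid \ord_t f_s(\gamma)\le m\},\qquad
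\sX_m=\sU_m\setminus\sU_{m-1}.
\]
The fiber $\sX_{m,s}$ is the $m$-contact locus of $f_s$ at the origin. Increasing $l$ multiplies these spaces by an affine space, so we omit $l$ from the notation.

\begin{thm}\label{thmU}
Suppose that $f$ has a simultaneous log resolution, and fix $m\ge1$. After shrinking $S$:

(i) $\sU_m$ is homotopically constant.

(ii) The groups $H^*_c(\sX_{m,s},\bZ)$ are canonically isomorphic for all $s\in S$.
\end{thm}

\begin{thm}\label{thmT}
Suppose that $f$ has a simultaneous log resolution. After shrinking $S$, all $f_s$ have the same multiplicity $d$ at $0$. If $h_s$ is the part of degree $d$ of $f_s$, then the two families
\[
\{(v,s)\in\bC^n\times S\mid h_s(v)=1\},\qquad
\{([v],s)\in\bP^{n-1}\times S\mid h_s(v)\neq0\}
\]
are homotopically constant.
\end{thm}

In particular, the fundamental group and the integral cohomology ring of the complement of the projectivized tangent cone do not depend on $s$.

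\begin{cor}\label{corQ}
In every $\mu$-constant deformation of a quasihomogeneous isolated hypersurface singularity, the tangent Milnor fiber and the complement of the projectivized tangent cone have constant homotopy type.
\end{cor}

Next we turn to the components of the contact loci.

\begin{prop}\label{propS}
Suppose that $f$ has a simultaneous log resolution, and fix $m$. For $s$ close to $0$, the locus $\sX_{m,s}$ has at least as many irreducible components as $\sX_{m,0}$.
\end{prop}

\begin{thm}\label{thmJ}
Let $n\ge3$ and $d\ge2n-2$. Let $h$ be a form of degree $d$ defining a smooth hypersurface $V\subset\bP^{n-1}$.

(i) The $2d$-contact locus of $h$ at the origin has exactly two irreducible components.

(ii) They meet if and only if some line intersects $V$ in exactly one point.

(iii) They meet for the Fermat form, and they are disjoint for a general form.
\end{thm}

A family of such forms is simultaneously resolved by blowing up the origin. Hence one cannot replace $\sU_m$ by $\sX_m$ in Theorem \ref{thmU}(i), nor $H_c^*$ by $H^*$ in Theorem \ref{thmU}(ii).

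\smallskip\noindent{\bf Organization.} Section \ref{secH} contains two topological lemmas. In Section \ref{secC} we prove Theorem \ref{thmU}. Section \ref{secT} deals with tangent cones, and Section \ref{secK} with components.

\section{Homotopically constant families}\label{secH}

The spaces in this section are manifolds, whose components may have different dimensions. Weak homotopy equivalences between them are homotopy equivalences.

\begin{lemma}\label{lemR}
Let $W\to S$ be a holomorphic submersion which is homotopically constant. Let $Z$ be a reduced analytic space over $S$. Suppose that there are morphisms $\rho:Z\to W$ and $p:W\to Z$ over $S$ with $p\circ\rho=\mathrm{id}$. Then $Z$ is a manifold, $Z\to S$ is a submersion, and $Z$ is homotopically constant.
\end{lemma}

\begin{proof}
The morphism $\rho$ identifies $Z$ with the image of the holomorphic idempotent $\rho\circ p$ of $W$. The image of a holomorphic idempotent of a manifold is a closed submanifold \cite{C}, so $Z$ is smooth. The submersion $W\to S$ factors through the surjection $p$, so $Z\to S$ is a submersion.

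The inclusion $Z_s\to Z$ is a retract, in the category of maps, of the inclusion $W_s\to W$. A retract of an isomorphism in the homotopy category is an isomorphism.
\end{proof}

\begin{lemma}\label{lemG}
Let $M\to S$ be a submersion, and let $Z\subset M$ be a closed submanifold such that $Z\to S$ is a submersion. If $Z$ and $M\setminus Z$ are homotopically constant, then so is $M$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric on $M$. The normal bundles of the $Z_s$ in the $M_s$ form a vector bundle $N$ on $Z$. The exponential maps of the fibers $M_s$ identify a neighborhood of its zero section with a neighborhood of $Z$ in $M$. After rescaling along the fibers of $N$, we obtain an open neighborhood $T$ of $Z$ and a diffeomorphism $T\simeq N$ over $S$.

Thus $T$ and $T\setminus Z$ are fiber bundles over $Z$, and their restrictions to $Z_s$ are $T_s$ and $T_s\setminus Z_s$. Since $Z_s\to Z$ is a homotopy equivalence, both are homotopically constant. So the inclusion $M_s\to M$ is a homotopy equivalence over each of the open sets $M\setminus Z$ and $T$, and over their intersection. It is therefore a homotopy equivalence over their union, by \cite[Corollary 4K.2]{H}.
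\end{proof}

Smoothness of $M$ is essential in Lemma \ref{lemG}. This accounts for the different behavior of $\sU_m$ and $\sX_m$.

\section{Contact strata in families}\label{secC}

Fix a simultaneous log resolution $\pi$ and an integer $m\ge1$. After shrinking, $\Lambda$ is finite. Let $N_i\ge1$ be the order of $f\circ\pi$ along $E_i$.

\begin{subs}{\bf Contact vectors.}
An arc in $X\times\{s\}$ centered at $0$, on which $f$ has order at most $m$, is not contained in $D$. It therefore has a unique lift to $Y_s$. Its {\it contact vector} $a\in\bN^\Lambda$ records the orders of the lift along the $E_i$. By condition (c), this vector belongs to the finite set
\[
A=\Big\{a\in\bN^\Lambda\ \Big|\ \sum_i a_iN_i\le m,\ \ a_i>0\text{ for some }i\in\Lambda_0\Big\}.
\]
\end{subs}

\begin{subs}{\bf An ideal which separates the contact vectors.}\label{subsB}
Since $\pi$ is projective and its target is smooth, there is an effective exceptional divisor whose negative is $\pi$-ample, cf.\ \cite[Lemma 2.62]{KM}. Hence the vectors $b\in\bQ_{>0}^\Lambda$ for which $-\sum b_iE_i$ is $\pi$-ample over a neighborhood of $(0,0)$ form a non-empty open set. Choose $b$ in it such that
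\[
w(a)=\sum_i a_ib_i
\]
is injective on $A$. This only excludes finitely many hyperplanes.

Replace $b$ by a sufficiently large and divisible multiple, and shrink $X$ and $S$. Then $\cO_Y(-\sum b_iE_i)$ is generated by sections $g_0,\dots,g_r$ which, together with $\pi$, give a closed embedding
\begin{equation}\label{eqEmb}
Y\hookrightarrow X\times S\times\bP^r.
\end{equation}
The $g_j$ are holomorphic functions on $Y$, so they descend to $X\times S$. Let $\mathfrak b$ be the ideal they generate. On an arc with contact vector $a$, the order of $\mathfrak b$ is $w(a)$.

Fix $l\ge m$ with $l\ge w(a)$ for all $a\in A$, and set
\[
\sC_a=\{(\gamma,s)\in\sU_m\mid \ord_{(\gamma,s)}\mathfrak b=w(a)\}.
\]
We give this locally closed analytic set its reduced structure. It consists of the polynomial arcs with contact vector $a$, and $\sU_m=\bigsqcup_{a\in A}\sC_a$.
\end{subs}

\begin{prop}\label{propC}
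Each $\sC_a$ is a submanifold of $J^l\times S$. It is submersive over $S$ and homotopically constant.
\end{prop}

\begin{proof}
{\it Step 1: The stratum on $Y$.} Let $I=\{i\mid a_i>0\}$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. Let $W_a$ be the space of $l$-jets in the fibers of $Y\to S$ which have order $a_i$ along $E_i$ for every $i$. We have $a_i\le l$. In relative coordinates adapted to the $E_i$, one sees that $W_a$ is a locally trivial bundle over $E_I^\circ$, whose fiber is the product of $(\bC^*)^{|I|}$ and an affine space.

Since $I$ meets $\Lambda_0$, the manifold $E_I$ is proper over $S$. By condition (b) and a partition of unity, vector fields on $S$ lift to vector fields on $E_I$ tangent to every $E_I\cap E_j$. Their flows trivialize $E_I^\circ\to S$. Hence $W_a\to S$ is a homotopically constant submersion.

{\it Step 2: Projecting jets.} Let $\eta\in W_a$. The jet $\pi\circ\eta$ is centered on $0\times S$. On it, $f$ has order $\sum a_iN_i$ and $\mathfrak b$ has order $w(a)$. Both orders are at most $l$, so they are also the orders on the polynomial representing this jet. Thus $\pi$ induces a morphism $p:W_a\to\sC_a$ over $S$.

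{\it Step 3: Lifting polynomials.} Let $(\gamma,s)\in\sC_a$. In terms of \eqref{eqEmb}, the lift of the polynomial arc $\gamma$ is
\[
t\longmapsto\Big(\gamma(t),\ s,\ \big[t^{-w(a)}g_0(\gamma(t),s):\dots:t^{-w(a)}g_r(\gamma(t),s)\big]\Big).
\]
The entries in brackets are power series in $t$ whose coefficients are holomorphic on $\sC_a$, and their constant terms do not all vanish. Taking the $l$-jet of the lift therefore defines a morphism $\rho:\sC_a\to W_a$ over $S$.

By construction $p\circ\rho=\mathrm{id}$, and Lemma \ref{lemR} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmU}.}
(i) List the elements $a^1,\dots,a^q$ of $A$ by increasing weight $w$, and set
\[
M_j=\sC_{a^1}\cup\dots\cup\sC_{a^j}=\{(\gamma,s)\in\sU_m\mid\ord_{(\gamma,s)}\mathfrak b\le w(a^j)\},\qquad M_0=\emptyset.
\]
Each $M_j$ is open in $J^l\times S$, hence submersive over $S$. The set $\sC_{a^j}$ is closed in $M_j$, with complement $M_{j-1}$. By Proposition \ref{propC}, Lemma \ref{lemG} and induction, $M_q=\sU_m$ is homotopically constant.

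(ii) Shrink $S$ so that (i) holds for both $m$ and $m-1$. The set $\sX_{m,s}$ is a closed algebraic subset of the oriented manifold $\sU_{m,s}$, which has real dimension $2nl$. Poincar\'e--Lefschetz duality and (i) give
\[
H_c^k(\sX_{m,s},\bZ)\simeq H_{2nl-k}(\sU_{m,s},\sU_{m-1,s};\bZ)\simeq H_{2nl-k}(\sU_m,\sU_{m-1};\bZ).
\]
The last group does not depend on $s$. \hfill$\Box$

\section{Tangent cones}\label{secT}

\noindent{\bf Proof of Theorem \ref{thmT}.}
The multiplicity of $f_s$ is the least $m$ such that $\sU_{m,s}\neq\emptyset$. Let $d$ be the multiplicity of $f_0$. By Theorem \ref{thmU} for $m\le d$, every $f_s$ has multiplicity $d$.

We have $f_s(\gamma(t))\equiv h_s(\gamma_1)t^d$ modulo $t^{d+1}$. Hence $\sU_d$ is the product of an affine space with
\[
P=\{(v,s)\in\bC^n\times S\mid h_s(v)\ne0\},
\]
and $P$ is homotopically constant.

Let $F\subset P$ be given by $h_s(v)=1$. Pull back the covering $\exp:\bC\to\bC^*$ along $h:P\to\bC^*$. The resulting covering of $P$ is again homotopically constant. It is isomorphic over $S$ to $F\times\bC$, through $(v,s,z)\mapsto(e^{-z/d}v,s,z)$. Thus $F$ is homotopically constant.

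The $d$-th roots of unity act freely on $F$, and the quotient is the second family in the statement. The inclusion $F_s\to F$ is equivariant and is a homotopy equivalence. So it induces a homotopy equivalence of the Borel constructions, and hence of the free quotients. \hfill$\Box$

\begin{prop}\label{propW}
Give the variables $x_i$ positive integer weights $q_i$. Suppose that every $f_s$ has weighted order $e$, and that its part of weighted degree $e$ has an isolated singularity. Then $f$ has a simultaneous log resolution.
\end{prop}

\begin{proof}
Let $B\to X\times S$ be the weighted blow-up of $0\times S$. Its $i$-th chart is a cyclic quotient of the space with coordinates $(u,y,s)$, where $x_i=u^{q_i}$ and $x_j=u^{q_j}y_j$ for $j\ne i$. There $f=u^eg$. If $g$ vanishes at a point with $u=0$, then some $\partial g/\partial y_j$ does not, by Euler's formula and the hypothesis.

Fix a point with $u=0$. Its stabilizer fixes $s$ and acts by characters on $u$, on $g$, and on the coordinates $y_j$ recentered at the point. If $g$ vanishes at the point, replace a suitable $y_j$ by $g$. In the resulting coordinates the stabilizer acts linearly, and the ideal of $f$ is $(u^e)$ or $(u^eg)$. Thus $B$, together with the ideal of $f$, is analytically locally a product with $S$ along the exceptional divisor. By properness, this holds everywhere after shrinking $X$ and $S$.

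Now resolve $B$ and then principalize the ideal of $f$, using algorithms which commute with local analytic isomorphisms and with products by a disc \cite{BM, W}. The result is again locally a product with $S$, which gives (b). All the centers lie over $D$, which gives (a). The inverse image of $0\times S$ is that of the $\bQ$-Cartier exceptional divisor of $B$, which gives (c).
\end{proof}

\noindent{\bf Proof of Corollary \ref{corQ}.}
Let $f_0$ have weighted degree $e$. Take the miniversal deformation of $f_0$ given by a monomial basis of its Jacobian algebra. By Varchenko \cite{V}, its $\mu$-constant stratum is spanned by the basis monomials of weighted degree at least $e$. So, after a change of coordinates depending on the parameter, every $\mu$-constant deformation satisfies the hypothesis of Proposition \ref{propW}. A change of coordinates acts linearly on the initial form, and we conclude by Theorem \ref{thmT}. \hfill$\Box$

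\begin{subs}{\bf An example.}\label{subsEx}
The polynomials
\[
f_s=x^{10}+y_1^5+y_2^5+xz^3+sz^2(y_1^2+y_2^2)
\]
are quasihomogeneous of degree $10$ for the weights $(1,2,2,3)$ on $(x,y_1,y_2,z)$. They have isolated singularities for small $s$. Here $h_s=z^2\big(xz+s(y_1^2+y_2^2)\big)$.

The reduced projectivized tangent cone is a union of two planes for $s=0$. For $s\neq0$ it is the union of a smooth quadric and a tangent plane. These surfaces are not homeomorphic, yet the complement in $\bP^3$ is $\bC^*\times\bC^2$ in both cases.
\end{subs}

\begin{rmk}
Toric simultaneous embedded resolutions of Newton non-degenerate $\mu$-constant deformations are constructed in \cite{LMS}. Theorems \ref{thmU} and \ref{thmT} apply whenever such a modification is projective and is an isomorphism away from the origin.
\end{rmk}

\section{Components of contact loci}\label{secK}

\noindent{\bf Proof of Proposition \ref{propS}.}
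Call a {\it piece} any connected component of a stratum $\sC_a\subset\sX_m$. There are finitely many pieces. By Proposition \ref{propC}, every fiber of a piece is a non-empty connected manifold. Each irreducible component of $\sX_{m,s}$ is the closure of $Z_s$ for a unique piece $Z$.

Suppose that $\overline{Z_s}$ fails to be a component for a sequence of non-zero parameters $s\to0$. It suffices to show that $\overline{Z_0}$ is not a component either. After passing to a subsequence, there is a piece $Z'\ne Z$ with $Z_s\subset\overline{Z'_s}$ for all these $s$. In particular $\dim Z'>\dim Z$.

Let $G$ be the closure of $Z'$ in $\sX_m$. It is an irreducible analytic set. The analytic subset $G\cap Z$ of the connected manifold $Z$ contains infinitely many fibers accumulating at $Z_0$, so it equals $Z$. The fiber $G_0\subset\sX_{m,0}$ therefore contains $Z_0$. It has pure dimension $\dim Z'-1>\dim Z_0$, so $\overline{Z_0}$ is not a component. \hfill$\Box$

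\medskip
\noindent{\bf Proof of Theorem \ref{thmJ}.}
Fix $l\ge 2d$. Since $h(\gamma)=t^dh(\gamma_1+\gamma_2t+\cdots)$, the $2d$-contact locus is the disjoint union of
\[
Z'=\{\gamma_1=0,\ h(\gamma_2)\neq0\},\qquad
Z''=\{\gamma_1\ne0,\ \ord_t h(\gamma_1+\gamma_2t+\cdots)=d\}.
\]

(i) The set $Z'$ is irreducible, closed in the contact locus, and of codimension $n$ in $J^l$.

On $Z''$ the vector $\gamma_1$ lies in the punctured cone over $V$, which is irreducible because $n\ge3$. There the differential of $h$ does not vanish. So the remaining conditions are one affine-linear equation on each of $\gamma_2,\dots,\gamma_d$ in turn, followed by the non-vanishing of a non-constant affine-linear function of $\gamma_{d+1}$. Hence $Z''$ is irreducible of codimension $d$.

Since $d>n$ and $Z'$ is closed in the contact locus, neither set lies in the closure of the other.

(ii) Suppose that a line meets $V$ only at $[v]$. Let $[u]$ be another point on it, so that $h(v+\tau u)=\tau^dh(u)$ with $h(u)\neq0$. The arcs $\sigma vt+ut^2$ lie in $Z''$ for $\sigma\ne0$, and in $Z'$ for $\sigma=0$.

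Conversely, take a sequence in $Z''$ converging to a point $ut^2+\cdots$ of $Z'$. Along it write $\gamma_1=\sigma v_1$, with $\sigma>0$ and $|v_1|=1$. Then $\sigma\to0$, and we may assume that $v_1$ converges to a unit vector $v$. Substitute $t=\sigma\tau$ in the condition defining $Z''$ and divide by $\sigma^d$. This gives
\[
h(v_1+\gamma_2\tau+\sigma\gamma_3\tau^2+\sigma^2\gamma_4\tau^3+\cdots)\equiv0\pmod{\tau^d}.
\]
In the limit $h(v+\tau u)\equiv0$ modulo $\tau^d$, and so $h(v+\tau u)=\tau^dh(u)$. As $h(v)=0$ and $h(u)\neq0$, the points $[v]$ and $[u]$ span a line. It meets $V$ only at $[v]$.

(iii) For the Fermat form take $v=(1,\zeta,0,\dots,0)$ with $\zeta^d=-1$, and $u=(0,0,1,0,\dots,0)$.

The pairs consisting of a line in $\bP^{n-1}$ and a point on it form a variety of dimension $2n-3$. For each pair, vanishing to order at least $d$ at the point along the line imposes $d$ independent linear conditions on $h$. Since $d>2n-3$, a general form admits no such pair. \hfill$\Box$

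\end{document}
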